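\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Xm}{\mathcal{X}_{mod}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\risom}{\xrightarrow{\ \sim\ }}

\begin{document}

\title{Fundamental groups of topological stacks without slice property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noohi showed that the fundamental group of the coarse moduli space of a topological stack is the quotient of that of the stack by its ghost loops, provided there are slices and both the stack and the coarse space are semilocally 1-connected. We prove this formula for all proper open groupoids with locally path-connected arrow space and completely metrizable, semilocally 1-connected object space. No slices are needed, and nothing is assumed about the coarse space. Without semilocal 1-connectedness, the map on fundamental groups is still onto, and its kernel consists of the loops lying over trees. This second formula also holds for all proper actions of locally compact groups on completely regular spaces.
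\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we compute the fundamental group of the coarse moduli space $\Xm$ of a connected topological stack $\X$ when no local normal form for $\X$ is available. Elements of the inertia groups give \emph{ghost loops} in $\X$, which generate a normal subgroup $N\subseteq\pi_1(\X)$. Noohi (\cite{Slice}, Theorem 8.3), generalizing work of Armstrong and others, proved that
\begin{equation}\label{E:N}
 \pi_1(\X)/N\risom\pi_1(\Xm)
\end{equation}
if $\X$ has locally path-connected slices and both $\X$ and $\Xm$ are semilocally 1-connected. For groupoids with proper source map but no slices, his theorem concerns only the profinite completions.

We remove all three hypotheses for the following class of stacks (Corollary \ref{C:main}). Let $\X$ be presented by a proper groupoid $[R\rra X]$ with open source map, with $R$ locally path-connected and $X$ completely metrizable.
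\begin{itemize}
\item[$\mathbf{1.}$] If $\X$ is semilocally 1-connected, then so is $\Xm$, and \eqref{E:N} holds.
\item[$\mathbf{2.}$] In general, there is an isomorphism
\begin{equation}\label{E:T}
 \pi_1(\X)/T\risom\pi_1(\Xm),
\end{equation}
where $T$ consists of the classes of loops whose image in $\Xm$ factors through a loop in a compact $\bbR$-tree.
\end{itemize}
A ghost loop lies over a point, so $T$ is what becomes of $N$ when points are replaced by trees. Formula \eqref{E:T} also holds for every proper action of a locally compact group on a completely regular space, with no local connectivity assumption on either (Theorem \ref{T:action}).

What replaces slices is the \emph{fold property} (Definition \ref{D:fold}). It asks, in essence, that short arrows be deformable into the inertia groups. It holds for the groupoids above and for all stacks in part $\mathbf{i}$ of Noohi's theorem, so Theorem \ref{T:ghost} contains that result. It also holds for proper actions of arbitrary locally path-connected groups on locally path-connected spaces, where slices often fail to exist. For part $\mathbf{ii}$ of Noohi's theorem, Theorem \ref{T:closure} determines $\pi_1(\Xm)$ itself rather than its profinite completion, whenever the source map is open and $X$ is locally path-connected.

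One would like \eqref{E:N} to hold for every locally path-connected, semilocally 1-connected stack presented by a proper groupoid. This is false. We show by examples that statement $\mathbf{1}$ fails if we omit properness, local path-connectedness of $R$, semilocal 1-connectedness, or completeness. In the last example a normed space acts freely and properly on a contractible metric space, and the quotient is not simply connected.

Covering theory cannot detect loops at which $\Xm$ fails to be semilocally 1-connected, so our main tool is a lifting theorem (Theorem \ref{T:lift}). We first lift a path in $\Xm$ with countably many jumps, and then close each jump by a short path whose projection goes out and comes back the same way. The kernel is then identified with the help of a theorem of Brazas, Conner, Fabel and Kent \cite{BCFK}.

\vspace{0.1in}
\noindent{\bf Organization of the paper.} In \S\ref{S:Review} we recall what we need about paths in stacks and in trees. Stacks with fold property are introduced in \S\ref{S:Fold}, and the lifting theorems are proved in \S\ref{S:Lifting}. The main results are in \S\ref{S:Moduli}, and \S\ref{S:Quotient} specializes them to group actions. The counterexamples occupy \S\ref{S:Examples}. In \S\ref{S:Earlier} we compare with earlier work.

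\section{Paths in stacks and in trees}\label{S:Review}

\subsection{Review of topological stacks}

As in \cite{Types}, a topological stack is the quotient stack $\X=[X/R]$ of a topological groupoid $[R\rra X]$, called a \emph{presentation} of $\X$. We write $s,t$ for source and target, $I_x$ for the inertia group at $x\in X$, and $R|_U=s^{-1}U\cap t^{-1}U$. The coarse moduli space is the orbit space $\Xm=X/R$, with projections $q\colon X\to\Xm$ and $\pi\colon\X\to\Xm$. The stack is connected if and only if $\Xm$ is. Following \cite{Slice}, it is \emph{semilocally 1-connected} if some atlas is so.

\vspace{0.1in}
\noindent{\bf Convention.} The source map of a presentation is always assumed to be open. Hence $t$ and $q$ are open. Paths and arrows are composed from left to right, $\bar\alpha$ is the reverse of $\alpha$, and homotopies of paths fix the endpoints.
\vspace{0.1in}

An \emph{$R$-path} is a finite string of paths in $X$ and arrows of $R$, each beginning where the previous one ends. The fundamental groupoid $\Pi$ of $\X$ has object set $X$. Its morphisms are the $R$-paths, modulo the relations of the fundamental groupoid of $X$, the relations of the groupoid $R$, and
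\begin{equation}\label{E:slide}
 (s\rho)\cdot\rho(1)=\rho(0)\cdot(t\rho)\qquad\text{for every path $\rho$ in $R$.}
\end{equation}
We have $\pi_1(\X,x)=\Pi(x,x)$. This is Haefliger's standard description (compare \cite{BridsonHaefliger}, III.$\mathcal G$.3). It is obtained by subdividing the interval and the square and writing maps to $\X$ as cocycles (\cite{Types}, Lemma 3.2).

The \emph{projection} $qc$ of an $R$-path $c$ is the concatenation of the images under $q$ of its constituent paths; it is constant if there are none. Projection induces $\pi_*\colon\pi_1(\X,x)\to\pi_1(\Xm,qx)$. The \emph{ghost loops} are the elements of the groups $I_y$, viewed as $R$-loops. The subgroup $N\subseteq\pi_1(\X,x)$ is generated by all their transports to $x$.

Suppose $X$ is locally path-connected. If $\X$ is connected, then so is $\Pi$, because its components are open and saturated. If $\X$ is semilocally 1-connected, then each point of $X$ has a neighborhood all of whose loops are trivial in $\Pi$, because $X\to\X$ factors locally through any other atlas.

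\subsection{Trees and hairs}

By a \emph{tree} we mean a compact $\bbR$-tree. Trees are contractible. Let $M$ be any topological space. A loop in $M$ is \emph{tree-like} if it has the form $f\ell$, with $\ell$ a loop in a tree $D$ and $f\colon D\to M$ continuous.

\begin{defn}
An $R$-loop is {\bf thin} if its projection is tree-like. We denote by $T\subseteq\pi_1(\X,x)$ the set of classes of thin $R$-loops at $x$.
\end{defn}

A wedge of two trees is a tree. It follows that $T$ is a normal subgroup, and that $N\subseteq T\subseteq\ker\pi_*$.

\begin{defn}
A path $\gamma'$ in $M$ is a {\bf hairy version} of a path $\gamma$ if there are a closed set $F\subseteq[0,1]$ containing $0$ and $1$, and a continuous nondecreasing surjection $\mu\colon[0,1]\to[0,1]$, such that
\begin{itemize}
\item[$\mathbf{i.}$] $\gamma'=\gamma\mu$ on $F$;
\item[$\mathbf{ii.}$] for each component $(a,b)$ of $[0,1]\setminus F$, we have $\mu(a)=\mu(b)$ and $\gamma'(a+u)=\gamma'(b-u)$ for $0\le u\le b-a$.
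\end{itemize}
\end{defn}

\begin{lem}\label{L:hair}
A hairy version of $\gamma$ is homotopic to $\gamma$. A hairy version of a tree-like loop is tree-like.
\end{lem}

\begin{proof}
Suppose $\gamma=f\ell$, with $\ell$ a path in a tree $D$. For each component $(a,b)$, attach to $D$ a segment of length $(b-a)/2$ at $\ell\mu(a)$. The lengths tend to zero, so the result is a tree $D'$. Let $\ell'$ agree with $\ell\mu$ on $F$, and let it run out and back along the corresponding segment on each $[a,b]$. It is continuous, being a uniform limit of paths which make finitely many of these detours.

The surjection $D\sqcup[0,1]\to D'$ given by the inclusion and $\ell'$ is a quotient map, by compactness, and $f\sqcup\gamma'$ is constant on its fibers. So $f$ extends to a continuous $f'\colon D'\to M$ with $f'\ell'=\gamma'$. Since $\ell$ and $\ell'$ have the same endpoints, this proves the second claim. For the first, take $D=[0,1]$ and $\ell=\mathrm{id}$, and use that $D'$ is contractible.
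\end{proof}

The next result is due to Brazas, Conner, Fabel and Kent (\cite{BCFK}, Theorem 1.4). For completeness we include a proof of the form we need, based on the Sierpi\'nski--Knopp curve.

\begin{prop}\label{P:BCFK}
If $\alpha_0$ and $\alpha_1$ are homotopic paths in $M$, there is a path $\eta$ with the same endpoints such that $\alpha_0\bar\eta$ and $\alpha_1\bar\eta$ are tree-like.
\end{prop}

\begin{proof}
Write $(A,C,B)$ for a right isosceles triangle with hypotenuse $AB$, and let $P$ be the midpoint of $AB$. Replace it by the ordered pair of triangles $(A,P,C)$, $(C,P,B)$. Starting from a triangle $\Delta$ and iterating, we get at step $n$ a chain of $2^n$ triangles with hypotenuses of length $\lambda_n=2^{-n/2}\lambda_0$. Let $h_n$ traverse these hypotenuses in order, at constant speed. Then $|h_{n+1}-h_n|\le\lambda_n$, so the $h_n$ converge uniformly to a path $h$. Moreover, $h_{n+2}$ arises from $h_n$ by replacing each hypotenuse $AB$ with $AP,PC,CP,PB$.

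Fix $i\in\{0,1\}$. For $n\equiv i\pmod 2$ we factor $h_n=f_n\ell_n$, where $\ell_n$ is a path in a finite metric tree $D_n$ and $f_n\colon D_n\to\Delta$ is 1-Lipschitz. Let $D_i$ be a segment with the same length as $h_i$. Inductively, $\ell_n$ traverses $2^n$ segments, each mapped isometrically onto a hypotenuse $AB$. At the midpoint of each, attach a new edge mapped isometrically onto $PC$, and let $\ell_{n+2}$ make the detour along it. The paths $\ell_n$ and $\ell_{n+2}$ are within $\lambda_n$ of each other. So the $\ell_n$ converge to a path $\ell$ in the completion of $\bigcup D_n$, which is an $\bbR$-tree. The $f_n$ extend to a map $f$ on it, and $h_i\bar h=f\circ(\ell_i\bar\ell)$. Thus $h_i\bar h$ is tree-like.

The paths $h_0$ and $h_1$ make up $\partial\Delta$. Hence there is a map $\Phi\colon\Delta\to M$ with $\Phi h_i=\alpha_i$ for $i=0,1$. Take $\eta=\Phi h$.
\end{proof}

\section{Topological stacks with fold property}\label{S:Fold}

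Let $V\subseteq X$ be open. We call an arrow $g$ \emph{foldable in $V$} if there is a path $\rho$ in $R|_V$ from $g$ to an element of some inertia group. In that case $(s\rho)\overline{(t\rho)}$ is a path in $V$ from $s(g)$ to $t(g)$, which we call a \emph{fold}. Folds have two useful features. The projection of a fold has the form $\alpha\bar\alpha$, since $qs\rho=qt\rho$. And by \eqref{E:slide}, the fold equals $g$ in $\Pi$ modulo ghost loops.

We call $(U,V)$ a \emph{folding pair} if $U\subseteq V$ are open and every arrow of $R|_U$ is a finite product of arrows foldable in $V$.

\begin{defn}\label{D:fold}
A presentation has the {\bf fold property} if the following hold.
\begin{itemize}
\item[$\mathbf{F1.}$] Each path component of an open subset of $R$ has open image under $s$.
\item[$\mathbf{F2.}$] For each open $V\subseteq X$ and $x\in V$, there is a folding pair $(U,V)$ with $x\in U$.
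\end{itemize}
A presentation is {\bf complete} if $X$ is covered by open sets $W$, each admitting a compatible metric in which the intersection of $W$ with every orbit is complete.
\end{defn}

Applying $\mathbf{F1}$ to the sets $s^{-1}V$ shows that $X$ is locally path-connected. Conversely, $\mathbf{F1}$ holds if $R$ is locally path-connected. It also holds if $X$ is locally path-connected and $s$ has a local section through every arrow, as it does for an action groupoid. A presentation is complete if $X$ is locally completely metrizable with closed orbits, or metrizable with compact orbits.

\subsection{Examples of stacks with fold property}

\begin{defn}
A presentation is {\bf Cartan} if $X$ is covered by open sets $U_0$ for which $(s,t)\colon R|_{U_0}\to U_0\times U_0$ is a closed map.
\end{defn}

The orbits of a Cartan groupoid are closed, so it is complete when $X$ is completely metrizable. We will use the following property:
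\begin{equation}\label{E:tube}
 \text{every open $W\subseteq R$ containing $I_x$ contains $R|_U$ for some open $U\ni x$.}
\end{equation}
It holds because the image of $R|_{U_0}\setminus W$ is closed in $U_0\times U_0$ and misses $(x,x)$.

\begin{ex}\label{X:Cartan}
The following groupoids are Cartan.
\begin{itemize}
\item[$\mathbf{1.}$] Proper groupoids, that is, those with $(s,t)$ proper. These include the groupoids with $X$ Hausdorff and $s$ proper.
\item[$\mathbf{2.}$] Action groupoids of \emph{Cartan $G$-spaces} \cite{Palais}. Here $G$ is locally compact, $X$ is completely regular, both are Hausdorff, and each point has an open neighborhood $U_0$ for which $\{g: gU_0\cap U_0\ne\emptyset\}$ has compact closure $C$. Indeed, $R|_{U_0}$ is closed in $C\times U_0\times U_0$, and projection along $C$ is closed. Proper actions of such $G$ on such $X$ are of this kind.
\item[$\mathbf{3.}$] Groupoids with $X$ metrizable and $s$ closed. Suppose $(sg_n,tg_n)\to(x,y)$, with no term equal to $(x,y)$. By symmetry and passage to a subsequence, assume $sg_n\ne x$ for all $n$. As $s$ is closed, the closure of $\{g_n\}$ contains an arrow $g$ with $sg=x$. It lies in the closure of every tail, so $tg=y$. Hence $(s,t)$ is closed.
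\end{itemize}
\end{ex}

\begin{prop}\label{P:Cartan}
A Cartan groupoid with locally path-connected arrow space has the fold property.
\end{prop}

\begin{proof}
The set of arrows foldable in $V$ is a union of path components of $R|_V$, so it is open. It contains $I_x$ for every $x\in V$. Now apply \eqref{E:tube}.
\end{proof}

\begin{ex}
Let $(S^1)^{\bbN}$ act coordinatewise on $\mathbb C^{\bbN}$. The action groupoid is complete and has the fold property. But there is no slice at $(1,1,\dots)$, since this point has trivial stabilizer and is a limit of points with nontrivial stabilizer.
\end{ex}

Let $\X$ be \emph{strongly locally path-connected} in the sense of \cite{Slice}, Definition 6.1. Then every point $\xi$ of $\X$ lies in an open substack $[V_\xi/I_\xi]$, where $V_\xi$ is locally path-connected and $\xi$ lifts to a fixed point with arbitrarily small invariant open neighborhoods.

\begin{prop}\label{P:slice}
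The presentation of such a stack with atlas $X=\coprod V_\xi$ has the fold property. It is complete if the $V_\xi$ are completely metrizable.
\end{prop}

\begin{proof}
Each $V_\xi$ is a principal bundle over an open substack. So $s$ has local sections through all arrows, and $\mathbf{F1}$ holds.

Let $V$ be an open neighborhood of $y\in X$. Let $\xi$ be the image of $y$ in $\X$, and choose an arrow $k$ from $y$ to the distinguished fixed point $x\in V_\xi$. Choose a section $\tau$ of $s$ through $k^{-1}$, defined on an invariant, path-connected, open neighborhood $S\subseteq V_\xi$ of $x$, with $t\tau(S)\subseteq V$. Choose a section $\sigma$ of $s$ through $k$, defined on a path-connected open neighborhood $U\subseteq V$ of $y$, such that $p=t\sigma$ maps $U$ into $S$.

The arrows $e(u)=\sigma(u)\tau(pu)$ depend continuously on $u\in U$, and $e(y)=1_y$. So they and their inverses are foldable in $V$. For an arrow $g\colon u\to u'$ of $R|_U$, we have
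\[
 e(u)^{-1}\,g\,e(u')=\tau(pu)^{-1}\,g'\,\tau(pu'),\qquad g'=\sigma(u)^{-1}g\,\sigma(u')\in R|_S=I_\xi\times S .
\]
Moving $pu$ to $x$ inside $S$ gives a path $\rho$ in $R|_S$ from $g'$ to $I_x$. The path $\tau(s\rho)^{-1}\rho\,\tau(t\rho)$ shows that $e(u)^{-1}g\,e(u')$ is foldable in $V$. Thus $(U,V)$ is a folding pair.

Finally, suppose the $V_\xi$ are completely metrizable and $y$ lies in the closure of an orbit $O$. Then so does $x$, because $q$ is open. The $I_\xi$-orbit $O\cap V_\xi$ is therefore contained in every invariant neighborhood of $x$, so it equals $\{x\}$. Hence orbits are closed.
\end{proof}

\section{Lifting paths from the coarse moduli space}\label{S:Lifting}

We say that \emph{paths lift up to hairs} if every path in $\Xm$ has a hairy version which is the projection of an $R$-path. By adding arrows, we can then prescribe the endpoints of this $R$-path within their orbits. For the same reason, it is enough to lift the pieces of a finite subdivision.

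\begin{thm}\label{T:lift}
For a complete presentation with fold property, paths lift up to hairs.
\end{thm}

\begin{proof}
Let $\gamma$ be a path in $\Xm$. After subdividing, we may assume that it lies in $q(U)$, where $(U,W)$ is a folding pair and $W$ carries a metric as in Definition \ref{D:fold}. Closures and diameters will be taken in $W$.

\vspace{0.05in}
\noindent\emph{Nested partitions.} We construct finite partitions $\PP_0,\PP_1,\dots$ of $[0,1]$ into closed intervals, each refining the previous one. To each $J\in\PP_n$ we attach a folding pair $(U_J,V_J)$ with $\gamma(J)\subseteq q(U_J)$. For $n\ge1$ we also require
\[
 \operatorname{diam}V_J\le2^{-n},\qquad \overline{V_J}\subseteq U_{J'},
\]
where $J'\in\PP_{n-1}$ is the interval containing $J$. (Intervals are regarded as labeled by their level $n$.)

Let $\PP_0$ consist of $[0,1]$, with the pair $(U,W)$. Given $J'\in\PP_{n-1}$ and $r\in J'$, choose a point of $U_{J'}$ over $\gamma(r)$. Choose a ball $V_r$ around it with diameter at most $2^{-n}$ and closure in $U_{J'}$. By $\mathbf{F2}$, there is a folding pair $(U_r,V_r)$ with $U_r$ containing this point. The open sets $q(U_r)$ cover $\gamma(J')$, and a subdivision of $J'$ subordinate to this cover has the required properties.

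\vspace{0.05in}
\noindent\emph{A lift with jumps.} For $r<1$, let $J_n^+(r)$ be the interval $[j_0,j_1]\in\PP_n$ with $j_0\le r<j_1$. For $r>0$, define $J_n^-(r)$ by $j_0<r\le j_1$. The sets
\[
 \overline{U_{J_n^\pm(r)}}\cap q^{-1}(\gamma(r))
\]
are nonempty, decreasing, and closed in the complete space $W\cap q^{-1}(\gamma(r))$, and their diameters tend to zero. So they meet in a single point $a^\pm(r)$. This point lies over $\gamma(r)$ and belongs to $U_{J_n^\pm(r)}$ for every $n$.

Let $Z\subseteq(0,1)$ be the countable set of division points. For $r\notin Z$ this procedure gives only one point, which we call $a(r)$. For $z\in Z$, let $J(z)$ be the interval containing $z$ in the last partition of which $z$ is not a division point. The points $a^-(z)$ and $a^+(z)$ lie in $U_{J(z)}$ and in the same orbit. Hence there is a path $\phi_z$ from the first to the second which is a finite concatenation of folds in $V_{J(z)}$.

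\vspace{0.05in}
\noindent\emph{Closing the jumps.} Choose a continuous nondecreasing surjection $\mu\colon[0,1]\to[0,1]$ whose fiber over $r$ is a nondegenerate interval exactly when $r\in Z$. Define $c\colon[0,1]\to W$ to be $a\mu$ outside $\mu^{-1}(Z)$. On $\mu^{-1}(z)$, let $c$ run through $\phi_z$, with each fold reparametrized linearly.

For $J=[j_0,j_1]\in\PP_n$, put $\hat J=[\max\mu^{-1}(j_0),\min\mu^{-1}(j_1)]$. We claim that $c(\hat J)\subseteq V_J$. The points $a^+(j_0)$, $a^-(j_1)$, and $a(r)$ for $r\in J\setminus Z$, all lie in $U_J$. If $z\in Z$ is interior to $J$, then $J(z)\subseteq J$ has level at least $n$, so $\phi_z$ lies in $V_{J(z)}\subseteq V_J$. This proves the claim.

Now $[0,1]$ is the union of finitely many closed intervals: the $\hat J$ for $J\in\PP_n$, and the $\mu^{-1}(z)$ for the division points $z$ of $\PP_n$. The image of each of the former has diameter at most $2^{-n}$, and $c$ is continuous on each of the latter. Since $n\ge 1$ is arbitrary, $c$ is continuous.

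Let $F$ be the complement of the union of the open intervals on which the individual folds are traversed. Then $F$ and $\mu$ exhibit $qc$ as a hairy version of $\gamma$.
\end{proof}

For locally compact groups no hairs are needed, and the statement reduces to classical results.

\begin{prop}\label{P:lc}
Let $G$ be a locally compact group and $X$ a Cartan $G$-space. Then every path in $X/G$ is the projection of an $R$-path of the action groupoid.
\end{prop}

\begin{proof}
We first show that if a compact group $K$ acts on a Hausdorff space $Y$, then every path $\gamma$ in $Y/K$ lifts to $Y$. For Lie groups this is \cite{Bredon}, Theorem II.6.2. In general, replace $Y$ by the preimage of the image of $\gamma$, which is compact. Consider pairs consisting of a closed normal subgroup $L\subseteq K$ and a lift of $\gamma$ to $Y/L$, ordered by further lifting. For a decreasing chain $(L_i)$, the map $Y/\bigcap L_i\to\varprojlim Y/L_i$ is a continuous bijection of compact Hausdorff spaces. So Zorn's lemma gives a pair that cannot be lifted further. If its group $L$ were nontrivial, the Peter--Weyl theorem would give a closed normal subgroup $L'\subsetneq L$ of $K$ with $L/L'$ a Lie group, and we could lift to $Y/L'$. Hence $L=1$.

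For general $G$, it suffices to lift paths contained in a small neighborhood of a given point $qx$. Let $G^c$ be the identity component. The image of the compact group $I_x$ in the totally disconnected group $G/G^c$ lies in a compact open subgroup. Let $H\subseteq G$ be its preimage. By \eqref{E:tube}, there is an open $U\ni x$ with $R|_U\subseteq H\times U$. Then $HU/H\to X/G$ is an open embedding.

Since $H/G^c$ is compact, the Gleason--Yamabe theorem (\cite{MZ}, \S4.6) gives a compact normal subgroup $K\subseteq H$ with $H/K$ a Lie group. The space $HU/K$ is a Cartan $H/K$-space. By Palais' slice theorem (\cite{Palais}, Theorem 2.3.3), a neighborhood of $qx$ has the form $S/L$, where $S\subseteq HU/K$ and $L\subseteq H/K$ is compact. By the first paragraph, a path in $S/L$ lifts to $S$, and from there to $HU$.
\end{proof}

\section{Fundamental group of the coarse moduli space}\label{S:Moduli}

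\noindent{\bf Notation.} In this section $\X=[X/R]$ is connected, and fundamental groups are based at a point $x\in X$ and its image. For an open cover $\U$ of $X$, let $N_\U\subseteq\pi_1(\X)$ be the subgroup generated by all transports to $x$ of $R|_U$-loops with $U\in\U$. It is normal and contains $N$.

\begin{lem}\label{L:onto}
If $X$ is locally path-connected and $\Xm$ is semilocally 1-connected, then $\pi_*$ is onto.
\end{lem}

\begin{proof}
Cover $X$ by path-connected open sets $U$ such that all loops in $q(U)$ are null-homotopic in $\Xm$. Subdivide a given loop so that each piece lies in some $q(U)$. Each piece is homotopic to the projection of a path in $U$. Join these paths by arrows.
\end{proof}

\begin{prop}\label{P:cover}
Assume $\mathbf{F1}$. For every open cover $\U$ of $X$, there is a principal covering of $\Xm$ with group $\Gamma=\pi_1(\X)/N_\U$ whose monodromy $m\colon\pi_1(\Xm)\to\Gamma$ has the property that $m\pi_*$ is the quotient map.
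\end{prop}

\begin{proof}
Let $\Pi'$ be the quotient of $\Pi$ by $N_\U$, with the same objects. Two arrows of $R$ with the same source and target agree in $\Pi'$. Let $P$ be the set of morphisms of $\Pi'$ with source $x$, modulo composition on the right with arrows of $R$. The target map induces $P\to\Xm$, and $\Gamma$ acts simply transitively on each fiber.

Call an open set \emph{small} if it is path-connected and lies in a member of $\U$. Given a small set $U$ and a morphism $a$ of $\Pi'$ from $x$ to a point of $U$, define a section of $P$ over $q(U)$ by
\[
 \sigma_{U,a}(qv)=[a\cdot\alpha],\qquad\text{$\alpha$ any path in $U$ from the target of $a$ to $v$.}
\]
It is well defined because $R|_U$-loops are trivial in $\Pi'$.

Suppose $\sigma_{U,a}$ and $\sigma_{U',a'}$ agree at some point. Moving the targets of $a$ and $a'$ within $U$ and $U'$, we may assume that they lie over this point and that $a'=ag$ with $g\in R$. Let $C$ be the path component of $g$ in $s^{-1}U\cap t^{-1}U'$. By \eqref{E:slide}, the two sections agree on $qs(C)$, which is open by $\mathbf{F1}$. So the sections $\sigma_{U,a}$ are the sheets of a principal $\Gamma$-covering $P\to\Xm$.

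If $c$ is an $R$-loop at $x$, the classes of its initial segments form a lift of $qc$ to $P$. This lift is continuous, since it is locally given by the sections $\sigma_{U,a}$. It runs from $[1_x]$ to $[c]$, so $m\pi_*[c]$ is the class of $c$ in $\Gamma$.
\end{proof}

\begin{thm}\label{T:tree}
If paths lift up to hairs, then $\pi_*$ induces an isomorphism
\[
 \pi_1(\X)/T\risom\pi_1(\Xm).
\]
\end{thm}

\begin{proof}
Surjectivity follows from Lemma \ref{L:hair}. Let $c$ be an $R$-loop at $x$ with $qc$ null-homotopic, and let $e$ be the constant path at $x$. By Proposition \ref{P:BCFK}, there is a loop $\eta$ such that $(qc)\bar\eta$ and $(qe)\bar\eta$ are tree-like. Choose an $R$-loop $b$ at $x$ whose projection is a hairy version of $\eta$. The projections of $c\bar b$ and $e\bar b$ are hairy versions of these two tree-like loops. By Lemma \ref{L:hair}, $c\bar b$ and $e\bar b$ are thin. Hence $[c]=[c\bar b][e\bar b]^{-1}\in T$.
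\end{proof}

\begin{thm}\label{T:ghost}
Let $\X$ be connected and semilocally 1-connected, with a presentation that has the fold property.
\begin{itemize}
\item[$\mathbf{i.}$] The map $\pi_1(\X)/N\to\pi_1(\Xm)$ has a left inverse. It is an isomorphism if and only if $\Xm$ is semilocally 1-connected.
\item[$\mathbf{ii.}$] If the presentation is complete, or more generally if paths lift up to hairs, then $\Xm$ is semilocally 1-connected, $T=N$, and
\[
 \pi_1(\X)/N\risom\pi_1(\Xm).
\]
\end{itemize}
\end{thm}

\begin{proof}[Proof of Part $(\mathbf{i})$]
Around each point of $X$ choose a folding pair $(U,V)$ such that all loops in $V$ are trivial in $\Pi$. Let $\U$ be the cover by the sets $U$. Replacing arrows by folds shows that every $R|_U$-loop equals a loop in $V$ modulo ghost loops. So $N_\U=N$, and the monodromy $m$ of Proposition \ref{P:cover} is a left inverse.

If $\Xm$ is semilocally 1-connected, our map is onto by Lemma \ref{L:onto}. Conversely, if it is onto, then $m$ is injective. Loops in an evenly covered open set have trivial monodromy, so they are null-homotopic in $\Xm$.

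\vspace{0.05in}
\noindent\emph{Proof of Part} ($\mathbf{ii}$). By Theorems \ref{T:lift} and \ref{T:tree}, $\pi_*$ is onto with kernel $T$. Now apply Part ($\mathbf{i}$).
\end{proof}

By Proposition \ref{P:slice}, Part ($\mathbf{i}$) contains \cite{Slice}, Theorem 8.3.$\mathbf{i}$. Part ($\mathbf{ii}$) shows that the hypothesis on $\Xm$ in that theorem is redundant when the slices are completely metrizable. Combining the last two theorems with Proposition \ref{P:Cartan} and Theorem \ref{T:lift} gives the result announced in the introduction.

\begin{cor}\label{C:main}
Let $\X$ be a connected stack presented by a complete Cartan groupoid $[R\rra X]$ with $R$ locally path-connected. Then $\pi_1(\X)/T\risom\pi_1(\Xm)$. If $\X$ is semilocally 1-connected, then so is $\Xm$, and $\pi_1(\X)/N\risom\pi_1(\Xm)$.
\end{cor}

If $\Xm$ is known to be semilocally 1-connected, much less is needed of $\X$. A \emph{principal covering} of $\X$ is a principal bundle $Q\to X$ with discrete group $\Gamma$, together with a continuous action of $R$ commuting with $\Gamma$. It has a monodromy $\pi_1(\X)\to\Gamma$. Let $\overline N$ be the intersection of the kernels of those monodromies which kill $N$.

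\begin{thm}\label{T:closure}
Assume that $X$ is locally path-connected and that $\Xm$ is semilocally 1-connected.
\begin{itemize}
\item[$\mathbf{i.}$] If $\mathbf{F1}$ holds, then $\pi_1(\X)/N_\U\risom\pi_1(\Xm)$ for all sufficiently fine $\U$.
\item[$\mathbf{ii.}$] If the presentation is Cartan, then $\pi_1(\X)/\overline N\risom\pi_1(\Xm)$.
\end{itemize}
\end{thm}

\begin{proof}
Surjectivity is Lemma \ref{L:onto}. For ($\mathbf{i}$), Proposition \ref{P:cover} gives $\ker\pi_*\subseteq N_\U$. The reverse inclusion holds as soon as all loops in the sets $q(U)$, $U\in\U$, are null-homotopic in $\Xm$.

For ($\mathbf{ii}$), pulling back the universal cover of $\Xm$ shows that $\overline N\subseteq\ker\pi_*$. Conversely, let $Q$ be a principal covering of $\X$ whose monodromy kills $N$. Then all inertia groups act trivially on $Q$. Let $\sigma$ be a section of $Q$ near $y\in X$. The arrows $g$ with $\sigma(sg)\cdot g=\sigma(tg)$ form an open set containing $I_y$. By \eqref{E:tube}, $\sigma$ is $R|_U$-invariant on some open $U\ni y$. The formula $\sigma(tg)=\sigma(sg)\cdot g$, for $g\in s^{-1}U$, extends it to an invariant section over $q^{-1}q(U)$. The extension is continuous because $t$ is open.

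The transition functions between such sections are invariant and locally constant, so they descend to $\Xm$. Thus $Q$ is pulled back from $\Xm$, and its monodromy kills $\ker\pi_*$.
\end{proof}

\begin{rem}
By Example \ref{X:Cartan}, both kinds of groupoid in \cite{Slice}, Theorem 8.3.$\mathbf{ii}$, are Cartan. If $s$ is open and $R$ is locally path-connected, Theorem \ref{T:ghost}.$\mathbf{i}$ shows that the isomorphism there holds before profinite completion. If only $X$ is locally path-connected, it holds with $\overline N$ in place of $N$. Example \ref{X:profinite} shows that this replacement is necessary.
\end{rem}

\section{Application to quotients of group actions}\label{S:Quotient}

Let a topological group $G$ act on a path-connected space $X$ with base point $x$, and let $G^0$ be the path component of the identity. Let $H$ be the subgroup generated by $G^0$ and the elements that have a fixed point. Let $H_\infty$ be the set of $g\in G$ for which some path from $x$ to $gx$ projects to a tree-like loop in $X/G$.

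\begin{thm}\label{T:action}
Assume one of the following:
\begin{itemize}
\item[$\mathbf{a.}$] $G$ is locally compact and $X$ is a Cartan $G$-space;
\item[$\mathbf{b.}$] $G$ and $X$ are locally path-connected, $X$ is completely metrizable, and the action groupoid is Cartan (for instance, the action is proper).
\end{itemize}
Then $\pi_1([X/G])/T\risom\pi_1(X/G)$, the set $H_\infty$ is a normal subgroup of $G$, and there is an exact sequence
\[
 \pi_1(X)\to\pi_1(X/G)\to G/H_\infty\to1 .
\]
In particular, $\pi_1(X/G)\cong G/H_\infty$ if $X$ is simply connected. If in addition $G$ and $X$ are locally path-connected and $X$ is semilocally 1-connected, then $H_\infty=H$ and $X/G$ is semilocally 1-connected.
\end{thm}

\begin{proof}
Paths lift up to hairs, by Proposition \ref{P:lc} in case ($\mathbf{a}$), and by Proposition \ref{P:Cartan} and Theorem \ref{T:lift} in case ($\mathbf{b}$). So Theorem \ref{T:tree} applies.

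Using \eqref{E:slide}, we can move all arrows in an $R$-loop to the end without changing its projection. It then consists of a path from $x$ to some $gx$, followed by the arrow $g^{-1}$. Sending it to the class of $g$ gives the usual exact sequence
\[
 \pi_1(X)\to\pi_1([X/G])\to G/G^0\to1 .
\]
The image of $N$ in $G/G^0$ is $H/G^0$. The set $H_\infty$ is a union of cosets of $G^0$, since a path in an orbit has constant projection. Hence the image of $T$ is $H_\infty/G^0$. Dividing by $T$ gives the required sequence. The last assertion follows from Proposition \ref{P:Cartan} and Theorem \ref{T:ghost}.$\mathbf{ii}$.
\end{proof}

The last assertion gives the conclusion of \cite{Slice}, Theorem 9.1, with no assumption on slices, on stabilizers, or on $X/G$.

\section{Necessity of the hypotheses}\label{S:Examples}

Corollary \ref{C:main} derives \eqref{E:N} from four hypotheses. Each example below satisfies three of them and violates \eqref{E:N}. In all of them the source map is locally a product projection. The first and third use familiar constructions.

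\begin{ex}[Not Cartan]
From the action groupoid of $\{\pm1\}$ on $\bbR$, delete the nontrivial arrow at $0$. The resulting \'etale groupoid presents the ``bug-eyed'' quotient. It has no inertia, so $N=1$, and $\Xm=[0,\infty)$. But the product of the signs of the arrows defines a homomorphism $\pi_1(\X)\to\{\pm1\}$. It is nontrivial on the path from $1$ to $-1$ followed by the arrow back to $1$.
\end{ex}

\begin{ex}[Arrow space not locally path-connected]\label{X:profinite}
Let $X\subseteq(\bbR^3)^{\bbN}$ consist of the sequences with only finitely many zero terms. Let $G=\{\pm1\}^{\bbN}$ act by changing signs. The action is proper with compact orbits.

Two points of a ball in $\bbR^3$ can be joined within it by a path whose interior misses $0$. By general position, every loop in $\bbR^3$ extends to a map of the disc whose interior misses $0$. Applying these facts in each coordinate shows that $X$ is locally path-connected and simply connected. Hence $\pi_1([X/G])=G$ and $N=\bigoplus_{\bbN}\{\pm1\}$.

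Let $x=(v,v,\dots)$ with $v\neq0$, and let $g\in G$. Whenever $g_n=-1$, move the $n$th coordinate linearly from $v$ to $-v$ during the time interval $[4^{-n},2\cdot4^{-n}]$. This defines a path in $X$ from $x$ to $gx$. Its projection is a hairy version of the constant loop. So $H_\infty=G$, and $X/G$ is simply connected by Theorem \ref{T:action}.

On the other hand, $G/N$ is a nonzero vector space over $\bbZ/2$, so even its profinite completion is nontrivial. Thus the completion in \cite{Slice}, Theorem 8.3.$\mathbf{ii}$, must be taken only over the subgroups that come from coverings, as it is in Proposition 8.1.$\mathbf{iv}$ of that paper.
\end{ex}

\begin{ex}[Not semilocally 1-connected]
Let $X$ be the Hawaiian earring, with circles $\ell_1,\ell_2,\dots$, and let $\iota$ be the reflection in the line through their centers. Then $X/\langle\iota\rangle$ is a tree. We have $\pi_1(\X)=\pi_1(X)\rtimes\langle\iota\rangle$, and $N$ is normally generated by $\iota$ and the elements $\ell_n\iota$. Winding numbers mod $2$ give an $\iota$-invariant surjection $\pi_1(X)\to\prod\bbZ/2$. Hence $\pi_1(\X)/N$ maps onto the nonzero group $(\prod\bbZ/2)/(\bigoplus\bbZ/2)$. Here $T=\pi_1(\X)\ne N$.
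\end{ex}

\begin{ex}[Not complete]\label{X:incomplete}
Let $G\subseteq\ell^2$ be the space of finitely supported sequences, with the norm topology. It is dense, convex and $\sigma$-compact. We construct a free proper action of $G$ on a contractible, locally path-connected, metrizable space $X$ with $\pi_1(X/G)\ne1$. Note that $\pi_1([X/G])=1$ for any such action.

Let $S$ be a countable dense subset of the open unit disc, and let $B$ be the closed disc minus $S$. Let $A$ be the boundary circle and $A_0\subseteq A$ a countable dense subset. Fix $e\in\ell^2\setminus G$, and put
\[
 Y=\big((B\setminus A_0)\times G\big)\cup\big(A_0\times(e+G)\big)\subseteq B\times\ell^2 .
\]
The group $G$ acts on $Y$ by translation. The fibers of $Y\to B$ are the orbits, and they are dense in $\ell^2$. So this map is open, and $Y/G=B$.

Let $O$ be the intersection of $B$ with a convex open subset of the plane, and let $O'\subseteq\ell^2$ be convex and open. Two points of $O$ are joined in $O$ by a path whose interior misses $A$: use two segments through a generic point. Two points of $O'$ are joined in $O'$ by a path whose interior lies in $G$: use an infinite polygon. So $Y\cap(O\times O')$ is path-connected. Hence $Y$ is path-connected and locally path-connected.

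\vspace{0.05in}
\noindent\emph{The image of $\pi_1(Y)$ does not normally generate $\pi_1(B)$.} Let $K$ be the image of a loop in $Y$, and let $K'\subseteq B$ be its projection. The set $(K'\cap A)\setminus A_0$ is the projection of $K\cap(A\times G)$, so it is $\sigma$-compact. By Baire's theorem, an arc with a countable dense subset removed is not $\sigma$-compact. Therefore the closed set $K'\cap A$ contains no arc, and so is nowhere dense in $A$.

Winding numbers about the points of $S$ define a homomorphism $w\colon\pi_1(B)\to\bbZ^S$. Let $\Lambda\subseteq\bbZ^S$ be the subgroup of functions whose support accumulates on a nowhere dense subset of $A$. Each point of $A\setminus K'$ lies in the unbounded component of $\bbR^2\setminus K'$, where winding numbers vanish. So $w$ maps the image of $\pi_1(Y)$ into $\Lambda$. But $w(A)$ is the constant function $1$, which is not in $\Lambda$. This proves the claim.

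\vspace{0.05in}
\noindent\emph{The space $X$.} Let $X=Y*G$ be Milnor's join \cite{Milnor}, with the diagonal action. Its points are written $(1-u)y\oplus ug$. It has the coarsest topology for which $u$ is continuous, $y$ is continuous on $\{u<1\}$, and $g$ is continuous on $\{u>0\}$. It is metrizable and locally path-connected, because $Y$ and $G$ are. It is contractible: first scale $g$ to $0$, then move $u$ to $1$.

The action is free. If $z_n\to z$ and $h_nz_n\to z'$ in $X$, then $h_n$ converges in $G$. To see this, use the coordinate $g$ if $u(z)>0$, and otherwise use the $\ell^2$-component of $y$. Hence $G\times X\to X\times X$ is a closed embedding, and the action is proper.

The images in $X/G$ of $\{u<1\}$ and $\{u>0\}$ are open, and they deformation retract to $B$ and to a point, respectively. Their intersection is $Y\times(0,1)$. By van Kampen's theorem, $\pi_1(X/G)$ is the quotient of $\pi_1(B)$ by the normal closure of the image of $\pi_1(Y)$. It is therefore nontrivial.
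\end{ex}

Thus completeness cannot be omitted from Theorem \ref{T:lift} or from either formula in Corollary \ref{C:main}. We do not know whether it can be replaced by local compactness for non-metrizable groupoids other than the action groupoids of Proposition \ref{P:lc}.

\section{Relation with earlier work}\label{S:Earlier}

Formulas of type \eqref{E:N} go back to Armstrong, who treated discontinuous groups in \cite{Armstrong1}. In \cite{Armstrong2} he treated more general groups of homeomorphisms of simply connected, locally compact metric spaces, under hypotheses that include a weak path lifting property. In \S11 of \cite{Slice} these become two conditions on a stack: $\mathbf{A}$, that paths lift up to homotopy, and $\mathbf{C}$, that $N$ corresponds to a covering pulled back from $\Xm$. Both are assumed there. Theorem \ref{T:lift} and Proposition \ref{P:cover} establish them from local properties of a presentation.

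It was known that no hypothesis on the quotient is needed for discontinuous actions on Hausdorff spaces \cite{BrownHiggins} and for Cartan actions of Lie groups (\cite{Slice}, Remark 8.4). Those arguments use finite stabilizers or slices. For general quotient maps with connected fibers, Calcut, Gompf and McCarthy \cite{CGM} proved surjectivity on $\pi_1$ when the target is semilocally 1-connected, and showed that it can fail otherwise. Lemma \ref{L:onto} is of that type, as is \cite{Slice}, Corollary 8.2.

Several of our tools have classical sources. The groups $N_\U$ and the covering in Proposition \ref{P:cover} adapt Spanier's construction (\cite{Spanier}, \S2.5). The use of nested covers and complete fibers in Theorem \ref{T:lift} is in the spirit of Michael's selection theorems \cite{Michael}. Those theorems require the fibers to be uniformly locally connected, which already fails for circle actions with exceptional orbits; folds take the place of that requirement. Inserting infinitely many out-and-back paths is also the method of \cite{BCFK}.

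\end{document}
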